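\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\bC}{\mathbf C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cid}{\stackrel{d}{\to}}
\newcommand{\cip}{\stackrel{\P}{\to}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Extreme eigenvalue statistics of strongly mixing\\ heavy-tailed matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

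\begin{abstract}
We study the largest eigenvalues of Wigner and sample covariance matrices built from a stationary regularly varying random field. Basrak, Cho, Heiny and Jung found a Poisson cluster limit for $m$-dependent fields with tail index $\alpha<4$. We replace $m$-dependence by strong mixing, with no rate, and prove that this limit holds if and only if $x^4\P(|X|>x)\to\infty$. If $x^4\P(|X|>x)$ has a finite limit, then the eigenvalues above a constant multiple of $\sqrt n$ follow an explicit deformation of the cluster process. For mixing rates $O(r^{-\kappa})$ with $\kappa>1/2$, this description is valid down to the edge of the bulk.
\end{abstract}

\section{Introduction}

The largest eigenvalues of a Wigner matrix with i.i.d.\ entries are governed by the function $x^4\P(|X|>x)$, where $X$ is a generic entry. They have Tracy--Widom fluctuations exactly when this function tends to zero \cite{LY}. If the tail is regularly varying with index $\alpha<4$, they follow the largest entries and have a Poisson limit. This is due to Soshnikov \cite{Sos} for $\alpha<2$ and to Auffinger, Ben Arous and P\'ech\'e \cite{ABP} for $2\le\alpha<4$. If the function has a positive finite limit, the largest entries compete with the bulk. The resulting deformed Fr\'echet law was predicted in \cite{BBP} and proved by Diaconu \cite{Dia}. Han \cite{Han} extended it to further ensembles with independent entries, including sample covariance matrices.

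When the entries are dependent, large values come in clusters. Sample covariance matrices of heavy-tailed linear processes are treated in \cite{DHMX}, by methods that use the linear structure. The closest work to ours is that of Basrak, Cho, Heiny and Jung \cite{BCHJ}. They proved that the extreme eigenvalues converge to a Poisson cluster process for every stationary, $m$-dependent, regularly varying field with $\alpha<4$. We know of no extension of their theorem to general fields with an infinite range of dependence, or to the critical index $\alpha=4$.

For dependent entries with light tails, the bulk of the spectrum is described by a Dyson equation \cite{AZ,AEK}. The edge is understood when all moments are finite and correlations decay fast enough \cite{AEKS}.

\subsection{Model and notation}

Let $(X_t)_{t\in\Z^2}$ be a strictly stationary real random field with generic entry $X$. Write $\mathcal F_S=\sigma(X_t:t\in S)$ and measure distances in $\Z^2$ by the maximum norm. We call the field \emph{strongly mixing} if
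\[
\sup\{|\P(E\cap F)-\P(E)\P(F)|:\ E\in\mathcal F_S,\ F\in\mathcal F_T,\ \mathrm{dist}(S,T)\ge r\}\to0,\qquad r\to\infty.
\]
The sets $S,T$ are otherwise arbitrary. By a theorem of Bradley \cite{Br93}, this is equivalent to
\[
\rho(r):=\sup\{|\mathrm{Corr}(\xi,\xi')|:\ \xi\in L^2(\mathcal F_S),\ \xi'\in L^2(\mathcal F_T),\ \mathrm{dist}(S,T)\ge r\}\to0.
\]
The corresponding $\beta$-mixing condition is equivalent to $m$-dependence; see \cite[Section 2.3]{Br05}.

We treat two ensembles together. Let $W=W_n$ be the symmetric $N\times N$ matrix with $W_{ij}=W_{ji}=X_{ij}$ for $(i,j)\in D_n$ and all other entries zero. The set $D_n$ and its scaling limit $D\subset[0,\ell]^2$ are as follows.
\begin{itemize}
\item \emph{Wigner case:} $N=n$, $D_n=\{1\le i\le j\le n\}$, $\ell=1$ and $D=\{0\le x\le y\le1\}$.
\item \emph{Covariance case:} $p/n\to\gamma\in(0,\infty)$, $N=p+n$, $D_n=\{1\le i\le p<j\le N\}$, $\ell=\gamma+1$ and $D=[0,\gamma]\times(\gamma,\ell]$.
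\end{itemize}
In the second case the positive eigenvalues of $W$ are the nonzero singular values of the $p\times n$ data matrix. Their squares are the nonzero eigenvalues of the sample covariance matrix.

Eigenvalues $\lambda_j$ and singular values $\sigma_j$ are listed in decreasing order. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms. The matrix $W^{(u,v]}$ keeps the entries of $W$ with modulus in $(u,v]$, and $\overline W^{(u,v]}=W^{(u,v]}-\E W^{(u,v]}$. For any array $B$, the array $B^{>\vep}$ keeps the entries with modulus greater than $\vep$. Constants $C$ may change from line to line and may depend on the field and on $\gamma$, but not on $n$.

\subsection{Objective and structure of this paper}

Our aim is to remove the restrictions to $m$-dependence and to $\alpha<4$ from the main results of \cite{BCHJ}. Informally:
\begin{quote}\itshape
For a strongly mixing regularly varying field, the extreme eigenvalues follow the singular values of the extremal clusters if and only if $x^4\P(|X|>x)\to\infty$. At the critical tail, each cluster must first be weighted by the resolvent of the bulk.
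\end{quote}
Section \ref{sec:bg} describes the clusters. Section \ref{sec:res} states the two theorems and gives examples. The proofs are in Sections \ref{sec:p1} and \ref{sec:p2}.

As in \cite{ABP,BCHJ}, we separate large from small entries and use Weyl's inequality. The path counting used there for the small entries relies on exact independence. We replace it by the observation that a randomly thinned mixing field satisfies a Poincar\'e inequality. Random splitting of mixing families goes back to \cite{Br92,BS}, and the passage from Poincar\'e inequalities to matrix moments appears in \cite{HT}. Our way of avoiding logarithmic losses was suggested by the link between the free Poincar\'e inequality and compact support \cite{LP}.

At the critical tail we regard the large entries as a finite rank perturbation of the rest, as in \cite{BBP,Han}. To locate the edge of the rest, we attach Gaussian multipliers to large blocks and compare with a semicircular operator. This is in the spirit of \cite{BBvH,BvH}, although our blocks are dependent and we argue directly.

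\section{Background: regularly varying fields under strong mixing}\label{sec:bg}

Strong mixing implies that
\begin{equation}\label{var}
\Var\sum_t\phi_t(X_t)\le C\sum_t\Var\phi_t(X_t)
\end{equation}
for all finite sums of square integrable terms. This is proved in \cite{Br92}, and it also follows from Lemma \ref{poinc} below.

In the rest of this section the field is strongly mixing and \emph{regularly varying} with index $\alpha>0$. This means that all its finite-dimensional distributions are multivariate regularly varying with that index. Choose $b_n=n^{2/\alpha+o(1)}$ such that $n^2\P(|X|>b_n)\to1$.

We recall some facts from \cite{BP}. Given $|X_0|>x$, the field $(X_t/x)$ converges as $x\to\infty$, in finite-dimensional distributions, to the tail field $(Y_t)$. Using the lexicographic order, put $\theta=\P(\sup_{t<0}|Y_t|\le1)$. Let $Q$ have the law of $(Y_t/\sup_s|Y_s|)_t$ conditioned on this event. Let $\tilde l_0$ be the space of arrays on $\Z^2$ that vanish at infinity, taken modulo shifts, with the metric induced by the supremum norm. Suppose that $r_n\to\infty$, $r_n=o(n)$ and
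\begin{equation}\label{AC}
\lim_{m\to\infty}\limsup_{n\to\infty}\P\Big(\max_{m<|t|\le r_n}|X_t|>ub_n\ \Big|\ |X_0|>ub_n\Big)=0\qquad\text{for all }u>0.
\end{equation}
Then, by \cite[Section 3, in particular Proposition 3.8]{BP}, we have $\theta>0$, $Q\in\tilde l_0$ and
\begin{equation}\label{intens}
(n/r_n)^2\,\P\big((X_{ij}/b_n)_{1\le i,j\le r_n}\in\cdot\big)\to\theta\int_0^\infty\P(yQ\in\cdot)\,\alpha y^{-\alpha-1}dy.
\end{equation}
The convergence is against bounded continuous functions on $\tilde l_0$ that vanish near zero.

\begin{lemma}
Condition \eqref{AC} holds whenever $r_n\to\infty$ and $r_n=o(n)$.
\end{lemma}
\begin{proof}
Put $I_t=\one_{\{|X_t|>ub_n\}}$, $\pi=\E I_t=O(n^{-2})$ and $\Lambda=\{|t|\le2r_n\}$. Let $m$ be a multiple of $10$. Tile $\Z^2$ by a uniformly shifted grid of squares of side $m$. Delete the last $m/10$ rows and columns of each square, and colour the squares red or blue by independent fair coins. Let $S$ and $T$ be the remaining red and blue sites of $\Lambda$. Then $\mathrm{dist}(S,T)\ge m/10$, and $\P(s\in S,t\in T)\ge3/20$ for $s,t\in\Lambda$ with $|s-t|>m$. For fixed $S,T$, \eqref{var} gives
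\[
\E\sum_{s\in S}I_s\sum_{t\in T}I_t\le(|\Lambda|\pi)^2+C\rho(m/10)|\Lambda|\pi.
\]
Averaging over $S,T$ and using stationarity, we get $\pi^{-1}\sum_{m<|t|\le r_n}\E I_0I_t\le C(r_n^2\pi+\rho(m/10))$.
\end{proof}

Let $(T_i,P_i)$, with $T_i=(x_i,y_i)$, be the points of a Poisson process on $D\times(0,\infty)$ with intensity $\theta\,dt\,\alpha y^{-\alpha-1}dy$. Let $(Q_i)$ be i.i.d.\ copies of $Q$, independent of these points.

\begin{proposition}\label{clusters}
Fix $\vep>0$. With probability tending to one, the nonzero entries of $(W/b_n)^{>\vep}$ in $D_n$ can be grouped into arrays $B_{n,i}$, at positions $nT_{n,i}$, so that the following holds. As finite point processes,
\[
\sum_i\delta_{(T_{n,i},B_{n,i})}\cid\sum_{i:P_i>\vep}\delta_{(T_i,(P_iQ_i)^{>\vep})}.
\]
The supports of the $B_{n,i}$ have diameters $O_\P(1)$. After a permutation of the indices, $(W/b_n)^{>\vep}$ is the direct sum of a zero matrix and the matrices $\left(\begin{smallmatrix}0&B_{n,i}\\B_{n,i}'&0\end{smallmatrix}\right)$.
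\end{proposition}
\begin{proof}
Let $k_n\to\infty$ so slowly that $k_n=o(\sqrt n)$ and $k_n^2\rho(\sqrt n)\to0$. Tile $\Z^2$ by squares of side $r_n=\lfloor n/k_n\rfloor$ and keep those inside $D_n$. Only $o(n^2)$ sites of $D_n$ lie outside these squares or within distance $\sqrt n$ of their boundaries. The expected number of exceedances of $\vep b_n$ at such sites tends to zero.

Let the $B_{n,i}$ be the nonzero restrictions of $(W/b_n)^{>\vep}$ to the squares. Their Laplace functional differs from the one for independent squares by $O(k_n^2\rho(\sqrt n))+o(1)$. Truncation at $\vep$ is continuous almost everywhere for the limit measure in \eqref{intens}. The convergence therefore follows from \eqref{intens} and the Poisson limit theorem.

If arrays whose nonzero entries exceed $\vep$ in modulus converge in $\tilde l_0$, then their supports eventually agree up to shifts. This bounds the diameters. The last assertion holds because the numbers $x_i,y_i$ are almost surely all distinct.
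\end{proof}

\section{Results for strongly mixing random matrices}\label{sec:res}

\subsection{Extreme eigenvalues in the Poisson cluster regime}

Regard each $Q_i$ as a matrix acting on $\ell^2(\Z)$, and put $\bC=\bigoplus_iP_iQ_i$. The clusters need not have bounded size, but Lemma \ref{compact} shows that $\bC$ is almost surely a compact operator. Its nonzero singular values are the nonzero numbers $P_i\sigma_j(Q_i)$.

\begin{theorem}\label{main1}
Let $(X_t)$ be stationary, strongly mixing and regularly varying with index $\alpha>0$. If $\alpha\ge2$, let $\E X=0$. In both the Wigner and the covariance case, the following are equivalent.
\begin{enumerate}
\item[(i)] $x^4\P(|X|>x)\to\infty$ as $x\to\infty$.
\item[(ii)] For every $k\ge1$,
\[
\big(\lambda_j(W)/b_n,\ \lambda_j(-W)/b_n\big)_{j\le k}\cid\big(\sigma_j(\bC),\ \sigma_j(\bC)\big)_{j\le k}.
\]
\end{enumerate}
In particular, under (i),
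\[
\sum_{j=1}^N\delta_{\lambda_j(W)/b_n}\cid\sum_{i,j\ge1}\big(\delta_{P_i\sigma_j(Q_i)}+\delta_{-P_i\sigma_j(Q_i)}\big)
\]
in the vague topology on $[-\infty,\infty]\setminus\{0\}$.
\end{theorem}

Condition (i) covers all $\alpha<4$, and also $\alpha=4$ with a slowly varying factor that diverges arbitrarily slowly. For $m$-dependent fields with $\alpha<4$ we recover Theorems 3.1 and 3.5 of \cite{BCHJ}. Note that our points $P_i$ have intensity $|D|\theta\alpha y^{-\alpha-1}dy$. In the covariance case, the normalization of \cite{BCHJ} absorbs the factor $|D|=\gamma$. In the Wigner case, the factor $|D|=1/2$ is implicit in their proof, although it is missing from their statement.

\subsection{Extreme eigenvalues at the critical tail}

We now assume that
\begin{equation}\label{crit}
\E X=0,\qquad\E X^2>0,\qquad x^4\P(|X|>x)\to c\in[0,\infty).
\end{equation}
A strongly mixing field with finite variance has a continuous spectral density $f$ \cite{Br92}. With normalized measure on the circle $\T$, this means that $\E X_{00}X_{jk}=\iint\mathrm e^{\mathrm i(j\vartheta+k\varphi)}f(\vartheta,\varphi)\,d\vartheta\,d\varphi$. For bounded functions $u$ on $[0,\ell]\times\T$, set
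\[
\cK u(x,\vartheta)=\int_0^\ell\!\!\int_\T\big[\one_D(x,y)f(\vartheta,\varphi)+\one_D(y,x)f(\varphi,\vartheta)\big]u(y,\varphi)\,d\varphi\,dy.
\]
By \cite[Theorem 2.1]{AEK}, for $\operatorname{Im}w>0$ the equation $1/g_w=w-\cK g_w$ has a unique bounded solution with negative imaginary part. It has the form $g_w(x,\vartheta)=\int(w-s)^{-1}\nu_{x,\vartheta}(ds)$, where the $\nu_{x,\vartheta}$ are symmetric probability measures with uniformly bounded supports. Let $\nu$ be their average and put $\lambda_+=\max\operatorname{supp}\nu$.

The moments $\mu_k(x,\vartheta)$ of $\nu_{x,\vartheta}$ satisfy
\begin{equation}\label{mu}
\mu_0=1,\qquad\mu_1=0,\qquad\mu_k=\sum_{l=0}^{k-2}(\cK\mu_l)\,\mu_{k-2-l}.
\end{equation}
Hence they belong to the algebra $\mathcal U$ of real functions that are even in $\vartheta$ and uniformly continuous. In the covariance case, continuity is required separately on $x\le\gamma$ and on $x>\gamma$. It follows that $0\le\mu_k\le\lambda_+^k$ everywhere, and that $g_\lambda=\sum_k\mu_k\lambda^{-k-1}\in\mathcal U$ for real $\lambda>\lambda_+$.

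Let $G_x(\lambda)$ be the positive operator on $\ell^2(\Z)$ with entries $\int\mathrm e^{\mathrm i(j-k)\vartheta}g_\lambda(x,\vartheta)\,d\vartheta$. Define
\begin{equation}\label{zeta}
\bC(\lambda)=c^{1/4}\bigoplus_iP_i\,G_{x_i}(\lambda)^{1/2}Q_i\,G_{y_i}(\lambda)^{1/2},\qquad
\zeta_j=\inf\{\lambda>\lambda_+:\sigma_j(\bC(\lambda))\le1\}.
\end{equation}
If $c=0$ we put $\bC(\lambda)=0$, so that $\zeta_j=\lambda_+$. Since $\lambda g_\lambda$ is nonincreasing in $\lambda$,
\begin{equation}\label{mono}
\lambda\mapsto\lambda\,\sigma_j(\bC(\lambda))\quad\text{is continuous and nonincreasing.}
\end{equation}

\begin{theorem}\label{main2}
Let $(X_t)$ be stationary and strongly mixing, and assume \eqref{crit}. If $c>0$, let the field be regularly varying. The following holds in both the Wigner and the covariance case.
\begin{enumerate}
\item[(i)] There is a finite constant $\lambda_*\ge\lambda_+$ such that, for every $k\ge1$,
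\[
\Big(\frac{\lambda_j(W)}{\sqrt n}\vee\lambda_*,\ \frac{\lambda_j(-W)}{\sqrt n}\vee\lambda_*\Big)_{j\le k}\cid(\zeta_j\vee\lambda_*,\ \zeta_j\vee\lambda_*)_{j\le k}.
\]
\item[(ii)] If $\rho(r)=O(r^{-\kappa})$ for some $\kappa>1/2$, then, for every $k\ge1$,
\[
\big(\lambda_j(W)/\sqrt n,\ \lambda_j(-W)/\sqrt n\big)_{j\le k}\cid(\zeta_j,\zeta_j)_{j\le k}.
\]
\end{enumerate}
\end{theorem}

The case $c=0$ includes every $\alpha>4$, and part (ii) applies in particular to $m$-dependent fields. The rate in (ii) is used only to exclude eigenvalues in $(\lambda_+,\lambda_*]$ that are not caused by large entries. We do not know whether it can be dropped.

\subsection{Examples of strongly mixing matrix ensembles}

\noindent\textbf{Stochastic volatility.}
Let $X_t=\mathrm e^{\xi_t}Z_t$, where $(Z_t)$ is stationary, $m$-dependent and regularly varying, and is centered if $\alpha\ge2$. Let $(\xi_t)$ be an independent stationary Gaussian field with a continuous positive spectral density. Such a Gaussian field is strongly mixing \cite{Ros}, although its covariances need not be summable. Maximal correlation tensorizes over independent pairs \cite[Section 5]{Br05}, so $(X_t)$ is strongly mixing. It is regularly varying by Breiman's lemma, and Theorem \ref{main1} applies.

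\medskip\noindent\textbf{Clusters of unbounded size.}
Let the rows be independent copies of a stationary chain that repeats its value with probability $q\in(0,1)$ and otherwise draws a fresh copy of a regularly varying $X$. Then $\rho(r)$ decays exponentially \cite[Theorem 3.3(7)]{Br05}. Here $\theta=1-q$, and $Q$ is a row of $J$ equal signs, where $\P(J=j)=(1-q)q^{j-1}$. The positive limit points in Theorem \ref{main1} form a Poisson process with intensity $|D|(1-q)\E[J^{\alpha/2}]\alpha y^{-\alpha-1}dy$.

\medskip\noindent\textbf{Uncorrelated entries at the critical tail.}
In the Wigner case with $f\equiv1$, we have $\lambda_+=2$ and $g_\lambda+1/g_\lambda=\lambda$. Hence $\zeta_j=s_j+1/s_j$, where $s_j=1\vee c^{1/4}\sigma_j(\bC)$. For i.i.d.\ entries, $\zeta_1$ has the law found in \cite{Dia}.

\section{Proof of Theorem \ref{main1}}\label{sec:p1}

\subsection{A Poincar\'e inequality after thinning}

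Call a finite family $\xi=(\xi_e)$ of bounded random vectors in a Euclidean space \emph{separated} if any two disjoint subfamilies have maximal correlation at most $1/2$. Fix an integer $r_0$ with $\rho(r_0)\le1/2$. Sorting the sites by their residues modulo $r_0$ splits any finite family of bounded functions $\phi_t(X_t)$ into $r_0^2$ separated families.

Let $U=(U_e)$ be i.i.d.\ uniform on $[-1,1]$ and independent of $\xi$. The \emph{thinned sum} is $A=\sum_eU_e^+\xi_e$. We return from $A$ to the original sum by Jensen's inequality and the identity
\begin{equation}\label{back}
\sum_e\xi_e=4\,\E[A\mid\xi].
\end{equation}

\begin{lemma}\label{poinc}
If $\xi$ is separated and $F$ is a real $C^1$ function, then
\[
\Var F(A)\le3\,\E\sum_e\langle\nabla F(A),\xi_e\rangle^2.
\]
\end{lemma}
\begin{proof}
Put $Y=F(A)$, $Y'=F(\sum_eU_e^-\xi_e)$ and $v=\E\Var(Y\mid\xi)$. Given $\xi$, the variables $Y$ and $Y'$ have the same law. Hence $\E(Y-Y')^2\le4v$. Given $U$, they depend on disjoint subfamilies. Hence $\Var(Y-Y'\mid U)\ge\frac34\Var(Y\mid U)$. By independence and Jensen's inequality, $\Var\E[Y\mid U]\le v$. Together these give $\Var Y\le\frac{19}3v$. The Poincar\'e inequality on the cube gives $v\le\frac4{\pi^2}\E\sum_e\langle\nabla F(A),\xi_e\rangle^2$.
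\end{proof}

Suppose now that the $\xi_e$ are centered symmetric $d\times d$ matrices, and put $V=\sum_e\xi_e^2$. Applying the lemma to the coordinates of $Av$, for fixed vectors $v$, gives $\E A^2\preceq3\E V$. Writing $A^k=A\cdot A^{k-1}$ and using the Cauchy--Schwarz inequality, we get $\|\E A^k\|_F^2\le3\|\E V\|\,\E\Tr A^{2k-2}$. Applying the lemma to the entries of $A^k$ now yields
\begin{equation}\label{rec}
\E\Tr A^{2k}\le3\|\E V\|\,\E\Tr A^{2k-2}+3\,\E\sum_e\Big\|\sum_{l=0}^{k-1}A^l\xi_eA^{k-1-l}\Big\|_F^2.
\end{equation}

\subsection{Spectral norm of the truncated matrix}

By a \emph{field matrix} we mean a symmetric matrix $Y$, indexed by $N$ integers, whose entries for $i\le j$ are bounded centered variables of the form $\phi_{ij}(X_{ij})$. In this subsection $N$ is arbitrary.

\begin{lemma}\label{rosen}
Let $k$ be a power of two.
\begin{enumerate}
\item[(a)] For separated centered symmetric $d\times d$ matrices, $\E\Tr(\sum_e\xi_e)^{2k}\le C_k(d\|\E V\|^k+\E\Tr V^k)$.
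\item[(b)] For a field matrix, $\E\|Y\|^{2k}\le C_k\big(N^{k+1}\max_{i,j}(\E Y_{ij}^2)^k+N^2\max_{i,j}\E Y_{ij}^{2k}\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $(\sum_lx^ly^{k-1-l})^2\le k^2(x^{2k-2}+y^{2k-2})$. Computing in an eigenbasis of $A$, we see that the sum over $e$ in \eqref{rec} is at most $2k^2\Tr(VA^{2k-2})$. H\"older's inequality and \eqref{back} finish the proof.

(b) Separated nonnegative scalars satisfy
\[
\E\Big(\sum\xi_e\Big)^k\le C_k\Big[\Big(\sum\E\xi_e\Big)^k+\sum\E\xi_e^k\Big].
\]
Indeed, this is trivial for $k=1$. To pass from $k$ to $2k$, apply (a) to $\xi_e-\E\xi_e$ and the induction hypothesis to $\xi_e^2$. By H\"older's inequality, the extra term $(\sum\E\xi_e^2)^k$ is at most $(\sum\E\xi_e)^{2k}+\sum\E\xi_e^{2k}$.

We may assume that the sites of $Y$ lie in one residue class. Write $Y$ as a sum with one matrix for each site. Then $V$ is diagonal with $V_{ii}=\sum_jY_{ij}^2$, and (b) follows from (a) and the scalar inequality.
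\end{proof}

Lemma \ref{rosen} suffices for $\alpha<4$. At $\alpha=4$ we need the exact order of the norm.

\begin{proposition}\label{norm}
If a field matrix satisfies $|Y_{ij}|\le N^{1/8}$ and $\E|Y_{ij}|^3\le1$, then $(\E\|Y\|^q)^{1/q}\le C\sqrt N$ for $1\le q\le2\log N$. The constant depends only on $r_0$.
\end{proposition}
\begin{proof}
We may assume that $N$ is large and that the sites lie in one residue class. Write $Y/\sqrt N=\sum_e\xi_e$ with one matrix for each site, so that $\|\E V\|\le1$. Let $A$ be the thinned sum. Put $\tr=N^{-1}\Tr$ and $m_k=\E\tr A^{2k}$. By \eqref{back}, it suffices to find a constant $R\ge2$ such that
\begin{equation}\label{ind}
m_k\le R^{2k}k^{-9},\qquad1\le k\le\lceil\log N\rceil.
\end{equation}

A Poincar\'e inequality with constant $s^2$ implies $\E\exp(|F-\E F|/s)\le C$ for $1$-Lipschitz $F$ \cite[Section 3.1]{Led}. The $\xi_e$ are orthogonal, so by Lemma \ref{poinc} the law of $A$ has Poincar\'e constant at most $6N^{-3/4}$. For each $i$, the thinned sum of the scalars $N^{-1}|Y_{ij}|^3$ has Poincar\'e constant at most $3N^{-1/4}$. Using \eqref{back} for the latter, we find an event $\Omega$ with $\P(\Omega^c)\le\exp(-N^{1/9})$ on which
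\[
\max_i\frac1N\sum_j|Y_{ij}|^3\le2,\qquad(\tr A^{2j})^{1/(2j)}\le m_j^{1/(2j)}+N^{-1/4}\quad(1\le j\le N).
\]

We prove \eqref{ind} by induction, with constants $C$ independent of $R$ and $k$. We have $m_1\le3$. Suppose that $k\ge2$ and that \eqref{ind} holds below $k$. On $\Omega$ we then have $\tr A^{2j}\le2R^{2j}j^{-9}$ for $1\le j<k$. By H\"older's inequality,
\begin{equation}\label{lower}
\tr|A|^q\le CR^q(1+q)^{-9}\qquad\text{for all real }q\in[0,2k-2].
\end{equation}
Let $x^{(l)}$ be the diagonal of $|A|^l$, and put $B(x,y)=N^{-2}\sum_{i,j}Y_{ij}^2x_iy_j$. For a matrix unit $E_{ij}$,
\[
\Big\|\sum_lA^lE_{ij}A^{k-1-l}\Big\|_F^2=\sum_{l,l'}(A^{l+l'})_{ii}(A^{2k-2-l-l'})_{jj}.
\]
Therefore the sum over $e$ in \eqref{rec}, divided by $N$, is at most
\begin{equation}\label{Bsum}
C\sum_{l=0}^{k-1}(l+1)\,B(x^{(l)},x^{(2k-2-l)}).
\end{equation}

Use $\ell^r$ norms with respect to the uniform probability measure. On $\Omega$, H\"older's inequality gives $|B(x,y)|\le2\|x\|_3\|y\|_1$. By symmetry and interpolation, also $|B(x,y)|\le2\|x\|_{3/2}\|y\|_{3/2}$. By Jensen's inequality, $\|x^{(l)}\|_r^r\le\tr|A|^{lr}$.

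We use the first bound on $B$ when $3l\le2k-2$, and the second bound otherwise. Every exponent then lies in the range of \eqref{lower}. So on $\Omega$ the expression \eqref{Bsum} is at most
\[
CR^{2k-2}\Big(k^{-9}\sum_{l\ge0}(l+1)^{-2}+k^2k^{-12}\Big)\le CR^{2k-2}k^{-9}.
\]
The event $\Omega^c$ contributes at most $N^{Ck}\exp(-N^{1/9})\le k^{-9}$ to its expectation. Thus \eqref{rec} gives $m_k\le CR^{2k-2}k^{-9}$, and the induction closes if $R^2\ge C$.
\end{proof}

\subsection{Passing to the limit}

\begin{lemma}\label{compact}
For every $\alpha>0$ we have $\|\bC-\bC^{>\vep}\|\cip0$ as $\vep\to0$. In particular, $\bC$ is almost surely compact.
\end{lemma}
\begin{proof}
Fix a power of two $k>\max(1,\alpha/2)$. Karamata's theorem gives
\begin{equation}\label{kara}
\limsup_n\,n^2b_n^{-2k}\,\E[X^{2k};|X|\le\vep b_n]\le C\vep^{2k-\alpha}.
\end{equation}
For $0<\delta<\vep$, the entries of $W^{(\delta b_n,\vep b_n]}/b_n$ have first and second moments $O(n^{-2})$. By Lemma \ref{rosen}(b) and Proposition \ref{clusters}, it follows that $\E\|\bC^{>\delta}-\bC^{>\vep}\|^{2k}\le C\vep^{2k-\alpha}$, with $C$ independent of $\delta$ and $\vep$. The spectral norm is lower semicontinuous under entrywise convergence, so Fatou's lemma allows $\delta\to0$. Finally, each $\bC^{>\vep}$ has finite rank.
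\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By regular variation, (i) is equivalent to $b_n/\sqrt n\to\infty$.

Assume (i), so that $\alpha\le4$. Proposition \ref{clusters} gives (ii) with $W/b_n$ and $\bC$ replaced by their truncations at $\vep$. By Lemma \ref{compact} and Weyl's inequality, it remains to show that
\begin{equation}\label{small}
\lim_{\vep\to0}\limsup_n\P\big(\|W^{(0,\vep b_n]}\|>\delta b_n\big)=0\qquad\text{for all }\delta>0.
\end{equation}

The mean of this matrix has norm at most $N|\E[X;|X|\le\vep b_n]|$. If $\alpha<2$, this is $O(nb_n^{1-s})=o(b_n)$ for any $s\in(\alpha/2,\alpha\wedge1)$. If $\alpha\ge2$, it is $O(b_n/n)$ because $\E X=0$. So we may center the matrix.

If $\alpha<4$, choose $s\in(\alpha/2,\alpha\wedge2)$. Then $nb_n^{-s}$ decays like a power of $n$. For $k$ large, Lemma \ref{rosen}(b) and \eqref{kara} give
\[
b_n^{-2k}\,\E\|\overline W^{(0,\vep b_n]}\|^{2k}\le Cn(nb_n^{-s})^k+C\vep^{2k-\alpha}+o(1)=C\vep^{2k-\alpha}+o(1).
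\]
If $\alpha=4$, split once more at $v=n^{1/10}$. Proposition \ref{norm} gives $\|\overline W^{(0,v]}\|=O_\P(\sqrt n)=o_\P(b_n)$. Since $\E[X^2;|X|>v]\le C/v$, Lemma \ref{rosen}(b) with $k=16$ gives
\begin{equation}\label{middle}
\E\|\overline W^{(v,\vep b_n]}\|^{32}\le o(n^{16})+C\vep^{28}b_n^{32}.
\end{equation}
This proves \eqref{small}, and hence (ii). The point process convergence follows because $\sigma_k(\bC)\to0$ almost surely.

Conversely, (ii) and $\sigma_k(\bC)\to0$ imply $\Tr W^2=o_\P(nb_n^2)$. On the other hand, by \eqref{var}, $\Tr W^2\ge\sum_{t\in D_n}(X_t^2\wedge1)\ge n^2/C$ with probability tending to one. Hence $b_n^2/n\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec:p2}

\subsection{Blocks and their deterministic approximation}

Put $v=n^{1/10}$, $L=\log n$, $K=\lfloor n^\tau\rfloor$, $h=\lceil n/K^2\rceil$ and $\rho_n=\rho(h)$, where $\tau\in(0,1/10)$ is fixed. Then $\rho_n\to0$. In case (ii) we take $\tau(1+2\kappa)<\kappa-1/2$, so that
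\begin{equation}\label{rate}
\rho_nK\sqrt n\to0.
\end{equation}

Cut $\{1,\dots,N\}$ into consecutive intervals of length $h$, the last one possibly shorter. Choose a residue modulo $K$ uniformly and independently of the field, and delete the intervals whose number has this residue. What remains is a union of $O(K)$ maximal intervals, called \emph{cells}, each of length at most $2n/K$. In the covariance case we also cut between $p$ and $p+1$. Cells are denoted by $I,J$, and $F_{IJ}$ is the corresponding block of a matrix $F$. Until Section \ref{sec:end} the residue is fixed, and all estimates are uniform in it.

Let $H$ be the restriction of $\overline W^{(0,v]}/\sqrt n$ to the remaining indices, with its diagonal blocks set to zero. Write $H=\sum_eZ_e$, where for $e=\{I,J\}$ the matrix $Z_e$ consists of the blocks $H_{IJ}$ and $H_{JI}$. Distinct $Z_e$ depend on sets of sites at distance at least $h$.

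Let $z$ be the largest norm of a block, including the removed diagonal blocks. Apply Proposition \ref{norm} to $H$, and to each block, padded with zeros to dimension $\lceil4n/K\rceil$. As $K^{2/L}\le C$, we get
\begin{equation}\label{apriori}
(\E\|H\|^L)^{1/L}\le C,\qquad(\E z^L)^{1/L}\le CK^{-1/2}.
\end{equation}
The first bound also holds for the sum of any fixed subfamily of the $Z_e$. For vectors $x,y$, the block structure gives
\begin{equation}\label{local}
\sum_e\langle x,Z_ey\rangle^2\le2z^2|x|^2|y|^2,\qquad\sum_e|Z_ex|^2\le CKz^2|x|^2.
\end{equation}

Put $\cS_Z[F]=\sum_eZ_eFZ_e$ and $\cS=\E\cS_Z$. Both maps preserve block diagonal matrices. From \eqref{local} and \eqref{var}, respectively,
\begin{equation}\label{Sbound}
\|\cS_Z[F]\|\le CKz^2\max_{I,J}\|F_{IJ}\|,\qquad\|\cS[F]\|\le Cn^{-1}\Tr|F|.
\end{equation}
For the second bound, reduce to $F$ of rank one and use $\sum_e\E\langle x,Z_ey\rangle^2\le C|x|^2|y|^2/n$. In analogy with \eqref{mu}, define block diagonal matrices by
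\[
M_0=\Id,\qquad M_1=0,\qquad M_k=\sum_{l=0}^{k-2}\cS[M_l]M_{k-2-l}.
\]

For each cell choose $x_I\in[0,\ell]$ at distance $o(1)$ from $I/n$, uniformly in $I$. In the covariance case we require $x_I\le\gamma$ exactly when $I\subset[1,p]$. For $u\in\mathcal U$, let $\cT(u)$ be the block diagonal matrix with entries $\int\mathrm e^{\mathrm i(j-k)\vartheta}u(x_I,\vartheta)\,d\vartheta$ for $j,k\in I$. Let $\Pi_a$ project onto the indices at distance greater than $a$ from the ends of their cell.

\begin{lemma}\label{det}
(a) For each $\lambda>\lambda_+$ and all large $n$, the $M_k$ are symmetric and $\|M_k\|\le\lambda^k$ for all $k$.

(b) For each $k$, $\lim_{a\to\infty}\limsup_n\|(M_k-\cT(\mu_k))\Pi_a\|=0$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{toep}
\|\cS[\cT(u)]-\cT(\cK u)\|\to0,\qquad u\in\mathcal U.
\end{equation}
Let $f_n$ be the spectral density of the field truncated at $v$. Applying \eqref{var} to Fourier sums gives $\sup|\sqrt{f_n}-\sqrt f|^2\le C\,\E[X^2;|X|>v]\to0$. A direct computation shows that the block $I$ of $\cS[\cT(u)]$ is the Toeplitz matrix with symbol
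\[
\sum_{J\ne I}\frac{|J|}n\int_\T\big(f_{IJ}(\vartheta,\cdot)*\mathrm{Fej}_{|J|}\big)(\varphi)\,u(x_J,\varphi)\,d\varphi.
\]
Here $\mathrm{Fej}$ is the Fej\'er kernel. The function $f_{IJ}(\vartheta,\varphi)$ equals $f_n(\vartheta,\varphi)$ if $I\times J\subset D_n$, equals $f_n(\varphi,\vartheta)$ if $J\times I\subset D_n$, and is zero otherwise. Only $o(n)$ indices were deleted, and all but at most four cells have length $(K-1)h$. So \eqref{toep} follows from uniform continuity.

(a) Diagonalizing the covariance of each $Z_e$, write $\cS[F]=\sum_aB_aFB_a$ with symmetric $B_a$. Let $s=\sum_aB_a\otimes s_a$, where the $s_a$ are free standard semicircular variables. The matrix-valued moments of $s$ obey the recursion that defines $M_k$. Hence $M_k$ is symmetric and $\|M_k\|\le\|s\|^k$. Lehner's formula \cite{Leh} states that
\[
\|s\|=\inf_{F\succ0}\lambda_1(F^{-1}+\cS[F]).
\]
Take $F=\cT(g_{\lambda'})$ with $\lambda_+<\lambda'<\lambda$. The inverse of a compression of a positive operator is dominated by the compression of its inverse, so $F^{-1}\preceq\cT(1/g_{\lambda'})$. Now \eqref{toep} and $1/g_{\lambda'}+\cK g_{\lambda'}=\lambda'$ give $\|s\|\le\lambda'+o(1)$.

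(b) Call a bounded sequence of matrices $F$ negligible if $\lim_a\limsup_n\|F\Pi_a\|=0$. This property is preserved by bounded left factors. Since $\Id-\Pi_a$ has rank $O(aK)=o(n)$, it implies $\|\cS[F]\|\to0$ by \eqref{Sbound}. For $u,u'\in\mathcal U$, the sequence $\cT(u)\cT(u')-\cT(uu')$ is negligible, as one sees by approximating $u'$ uniformly by trigonometric polynomials in $\vartheta$. The claim follows by induction from \eqref{mu} and \eqref{toep}.
\end{proof}

\subsection{Blocks with Gaussian multipliers}

From now on $A=\sum_e\eta_eZ_e$, where the $\eta_e$ are independent standard normal variables, independent of $Z=(Z_e)$. Put $k_0=\lceil(\log L)^2\rceil$. With probability tending to one,
\begin{equation}\label{goodZ}
z\le CK^{-1/2},\qquad\|\cS_Z[M_l]-\cS[M_l]\|\le K^{-1/4}\|M_l\|\quad(l\le2k_0).
\end{equation}
The first bound follows from \eqref{apriori}. For the second, apply Lemma \ref{rosen}(a) to the matrices $Z_eM_lZ_e-\E Z_eM_lZ_e$. For these, $\|V\|\le CK(z^2+\E z^2)^2\|M_l\|^2$. The failure probability for each $l$ is therefore at most $C_knK^{-k/2}$, where $k$ is as large as we wish.

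In this subsection we fix $Z$ satisfying \eqref{goodZ}, and expectations refer to $\eta$ alone. All estimates are uniform in such $Z$. Replacing $\eta_{\{I,J\}}$ by $s_Is_J\eta_{\{I,J\}}$, for signs $s_I$, conjugates $A$ by $\bigoplus_Is_I\Id$. Hence $\E\psi(A)$ is block diagonal for every function $\psi$ of polynomial growth.

\begin{lemma}\label{blocks}
For large $n$, there is an event $\cE$ of probability at least $1-1/n$ on which $\|(A^k-M_k)_{IJ}\|\le K^{-1/5}$ for all $I,J$ and all $k\le2k_0$. On $\cE$, for each fixed $\lambda>\lambda_+$,
\begin{equation}\label{outside}
\max_I\|((A/\lambda)^{2k_0})_{II}\|=o(L^{-2}).
\end{equation}
\end{lemma}
\begin{proof}
Write $|F|_q=(\E\|F\|^q)^{1/q}$. The Maurey--Pisier inequality \cite{Pis} states that $|F-\E F|_q\le\frac\pi2|\sum_e\eta_e'\partial_eF|_q$, where $\eta'$ is an independent copy of $\eta$. Combine it with the norm bound for Gaussian matrix series \cite{Tro}. For polynomial matrix functions $F(\eta)$ of size at most $N$, this gives
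\begin{equation}\label{MP}
|F-\E F|_q\le C\sqrt L\,\Big|\Big(\sum_e\|\partial_eF\|^2\Big)^{1/2}\Big|_q,\qquad2\le q\le L.
\end{equation}
Since $\|\sum_eZ_e^2\|\le C$, the bound for Gaussian series also gives $|A|_L\le C\sqrt L$.

Put $a_0=1$ and $d_0=0$. For $1\le k\le2k_0$ put
\[
a_k=\max_I\Big(\sum_J|(A^k)_{IJ}|_{L/k}^2\Big)^{1/2},\qquad d_k=\max_{I,J}|(A^k-\E A^k)_{IJ}|_{L/k}.
\]
We have $\partial_eA^k=\sum_lA^lZ_eA^{k-1-l}$. By \eqref{MP} and the inequalities of H\"older and Minkowski,
\[
d_k\le C\sqrt{L/K}\sum_{l=0}^{k-1}a_la_{k-1-l}.
\]
Since $\E A^k$ is block diagonal, $a_k\le(C\sqrt L)^k+C\sqrt K\,d_k$. As $k_0=o(\sqrt L)$, induction gives $a_k\le L^k$ and $d_k\le L^kK^{-1/2}$.

Gaussian integration by parts gives $\E A^k=\sum_{l+l'=k-2}\E(\cS_Z[A^l]A^{l'})$. Only $O(K)$ pairs $e$ contribute to a given diagonal block. So replacing $A^l$ and $A^{l'}$ by their means changes that block of the summand by at most $Cd_ld_{l'}$. By \eqref{Sbound} and \eqref{goodZ}, the errors $\delta_k=\|\E A^k-M_k\|$ satisfy
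\[
\delta_k\le C\sum_{l+l'=k-2}\big(\delta_lL^{l'}+L^l\delta_{l'}+L^{k-2}K^{-1/4}\big),\qquad\delta_0=\delta_1=0.
\]
Hence $\delta_k\le L^kK^{-1/4}$. Since $L^{2k_0}=n^{o(1)}$ and $L/k_0\to\infty$, Markov's inequality and a union bound give the first assertion. The second follows from it and Lemma \ref{det}(a).
\end{proof}

\begin{lemma}\label{edgeA}
We have $\lambda_1(A)\le\lambda_++o_\P(1)$.
\end{lemma}
\begin{proof}
By \eqref{local}, $\lambda_1(A)$ is a $CK^{-1/2}$-Lipschitz function of $\eta$. Put $\Lambda=\E\lambda_1(A)$. By Gaussian concentration, the event $\cE'=\cE\cap\{|\lambda_1(A)-\Lambda|\le1/L\}$ has probability at least $1-2/n$. Suppose that $\Lambda\ge\lambda_++2\delta$ along a subsequence, for some $\delta>0$. We derive a contradiction.

Let $m=\sum_kM_k\Lambda^{-k-1}$, and let $\dot m$ be the derivative of this series in $\Lambda$. The recursion for $M_k$ gives $m^{-1}=\Lambda-\cS[m]$. The matrix $F=-m^{-1}\dot m$ is block diagonal, and it is bounded by Lemma \ref{det}(a). Differentiating the equation for $m$ gives
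\begin{equation}\label{identity}
\Lambda F-F\cS[m]-\cS[mF]=\Id.
\end{equation}

Put $\beta=L^2$ and $\varrho=\mathrm e^{\beta A}/\Tr\mathrm e^{\beta A}$. Let $(u_a)$ be an orthonormal eigenbasis of $A$, with eigenvalues $\lambda_a$ for $A$ and $\pi_a$ for $\varrho$. The entropy bound $\sum_a\pi_a(\lambda_1-\lambda_a)\le\beta^{-1}\log N$ gives
\begin{equation}\label{left}
\E\Tr(FA\varrho)=\Lambda\,\E\Tr(F\varrho)+o(1).
\end{equation}

We compute the same quantity by integration by parts. Differentiating the denominator of $\varrho$ produces $-\beta\sum_e\Tr(FZ_e\varrho)\Tr(Z_e\varrho)$, which is $O(\beta/K)$ by \eqref{local}. Thus
\begin{equation}\label{ibp}
\E\Tr(FA\varrho)=\E\sum_{a,b}w_{ab}c_{ab}+o(1),
\end{equation}
where
\[
w_{ab}=\frac{\pi_a-\pi_b}{\lambda_a-\lambda_b},\qquad c_{ab}=\sum_e\langle u_a,FZ_eu_b\rangle\langle u_b,Z_eu_a\rangle,
\]
and $w_{ab}=\beta\pi_a$ if $\lambda_a=\lambda_b$. We have $0\le w_{ab}\le\beta(\pi_a+\pi_b)$. By \eqref{local}, all row and column sums of $(|c_{ab}|)$ are bounded. So the sum in \eqref{ibp} is always $O(\beta)$, and we may work on $\cE'$.

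Put $\lambda=\lambda_++\delta$. Call $a$ \emph{inner} if $|\lambda_a|\le\lambda$, and let $\Pi$ project onto the span of the other eigenvectors. By \eqref{outside}, $|\Pi x|^2\le o(L^{-2})|x|^2$ for all $x$ supported on two cells. This applies to $Z_eu_a$, $Z_eF'u_a$ and $FZ_eu_a$. By the Cauchy--Schwarz inequality and \eqref{local}, the row and column sums of $(|c_{ab}|)$ over indices that are not inner are $o(L^{-2})$. Hence the pairs with no inner index contribute $o(1)$ to \eqref{ibp}.

Each index $a$ satisfies $|\lambda_a-\Lambda|\le3/L$ or $\pi_a\le n^{-2}$, and inner indices satisfy the latter. So the pairs with two inner indices also contribute $o(1)$. For inner $b$ and every $a$,
\[
w_{ab}=w_{ba}=\frac{\pi_a}{\Lambda-\lambda_b}+O(\pi_a/L+\beta n^{-2}).
\]
With $R=\sum_{b\text{ inner}}(\Lambda-\lambda_b)^{-1}u_bu_b'$, we conclude that
\begin{equation}\label{right}
\sum_{a,b}w_{ab}c_{ab}=\Tr\big[\varrho\,(F\cS_Z[R]+\cS_Z[RF])\big]+o(1).
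\end{equation}

Let $P(x)=\sum_{k<k_0}x^k\Lambda^{-k-1}$. Then $|R-P(A)|\preceq o(1)\Id+C(A/\lambda)^{2k_0}$. By \eqref{outside} and the Cauchy--Schwarz inequality, all blocks of $R-P(A)$ are $o(1)$. By Lemmas \ref{det}(a) and \ref{blocks}, so are all blocks of $P(A)-m$. Hence, by \eqref{Sbound}, we may replace $R$ by $m$ in \eqref{right}. Expanding $m$ and $mF=-\dot m$ in the $M_k$ and using \eqref{goodZ}, we may then replace $\cS_Z$ by $\cS$. Now \eqref{identity}--\eqref{right} give $\E\Tr\varrho=o(1)$. This is impossible because $\Tr\varrho=1$.
\end{proof}

\subsection{Removing the multipliers}

Expectations again refer to both $Z$ and $\eta$. For $s\in[0,1]$, let $\omega_e$ equal $\eta_e$ with probability $s$ and $1$ otherwise, independently for different $e$. Put $H_s=\sum_e\omega_eZ_e$ and $H_s^e=H_s-\omega_eZ_e$. For a function $\Phi$ of symmetric matrices, let $\nabla_e\Phi$ be the restriction of its gradient to the two blocks of $e$.

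\begin{lemma}\label{swap}
Let $\Phi$ be $C^5$, with $|D^j\Phi[Y_1,\dots,Y_j]|\le\Gamma\prod_i\|Y_i\|$ everywhere for $1\le j\le5$. Then
\[
|\E\Phi(H)-\E\Phi(A)|\le\frac{C\Gamma L}{\sqrt K}+C\rho_n\sqrt n\,\sup_s\Big(\sum_e\E\|\nabla_e\Phi(H_s^e)\|_F^2\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
With a fresh standard normal variable $\eta'$,
\[
\frac d{ds}\E\Phi(H_s)=\sum_e\E\big[\Phi(H_s^e+\eta'Z_e)-\Phi(H_s^e+Z_e)\big].
\]
Expand to second order at $H_s^e$. The terms of order zero and two cancel. Given $\omega$, the matrix $H_s^e$ is a function of the other blocks, and $Z_e$ is centered. So the first order term has modulus at most
\[
\rho_n(\E\|Z_e\|_F^2)^{1/2}(\E\|\nabla_e\Phi(H_s^e)\|_F^2)^{1/2}.
\]
Since $\sum_e\E\|Z_e\|_F^2\le Cn$, these terms give the second part of the bound.

In the remainder, expand $D^3\Phi$ at $H_s$. With $\bar\omega=1+\max_e|\omega_e|$, the remainder for $e$ is at most
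\[
C\,\E\,\bar\omega^2\big(|D^3\Phi(H_s)[Z_e,Z_e,Z_e]|+|D^4\Phi(H_s)[Z_e,\dots,Z_e]|+\Gamma z^5\big).
\]
Split the pairs $e$ into $O(K)$ matchings of the cells. Within one matching, every signed sum of the $Z_e$ has norm at most $z$. For a $j$-linear form $T$ of norm at most $\Gamma$, suitable signs $s_e$ and independent random signs $\epsilon_e^i$, we therefore have, summing over the matching,
\[
\sum_e|T[Z_e,\dots,Z_e]|=\E_\epsilon T\Big[\sum_e\epsilon_e^1Z_e,\dots,\sum_e\epsilon_e^{j-1}Z_e,\sum_es_e\epsilon_e^1\cdots\epsilon_e^{j-1}Z_e\Big]\le\Gamma z^j.
\]
As $\E\bar\omega^2\le CL$, the remainders sum to at most $C\Gamma L\,\E(Kz^3+Kz^4+K^2z^5)\le C\Gamma L/\sqrt K$.
\end{proof}

\begin{proposition}\label{edgeH}
There is a constant $\lambda_*\ge\lambda_+$ such that $\|H\|\le\lambda_*+o_\P(1)$. In case (ii) we can take $\lambda_*=\lambda_+$.
\end{proposition}
\begin{proof}
The first claim follows from \eqref{apriori}. For the second, fix $\delta>0$. Let $\chi$ be smooth and nondecreasing, equal to $0$ below $\lambda_++\delta$ and to $1$ above $\lambda_++2\delta$. With $\beta=L^2$, put
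\[
\Phi(Y)=\chi\big(\beta^{-1}\log\Tr\mathrm e^{\pm\beta Y}\big).
\]
By Duhamel's formula and H\"older's inequality, Lemma \ref{swap} applies with $\Gamma=C\beta^4$, and $\|\nabla\Phi\|_F\le C$. Hence $|\E\Phi(H)-\E\Phi(A)|\le o(1)+C\rho_nK\sqrt n$, which tends to zero by \eqref{rate}. Since $A$ and $-A$ have the same law, Lemma \ref{edgeA} gives $\E\Phi(A)\to0$. Finally, $\P(\lambda_1(\pm H)>\lambda_++2\delta)\le\E\Phi(H)$.
\end{proof}

The positions of the large entries are not independent of $H$. We therefore need an estimate that is uniform over the entries. It requires no mixing rate.

\begin{proposition}\label{entries}
For each $k$ there is a deterministic set $\mathcal N$ of $o(n)$ indices such that
\[
\max_{i,j\notin\mathcal N}|(H^k-\cT(\mu_k))_{ij}|\cip0.
\]
\end{proposition}
\begin{proof}
\emph{The mean.} Let $\psi\in C_c^\infty(\mathbb R)$ equal $x^k$ for $|x|\le\lambda:=\lambda_*+1$. By \eqref{apriori} and Proposition \ref{edgeH}, $\|\E\psi(H)-\E H^k\|\to0$. The matrix $\E\psi(A)$ is block diagonal, and $|\psi(x)-x^k|\le C(x/\lambda)^{2k_0}$. So Lemma \ref{blocks} gives $\|\E\psi(A)-M_k\|\to0$.

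For $\|F\|\le1$ put $\Phi(Y)=n^{-1}\Tr(F\psi(Y))$. By Fourier inversion and Duhamel's formula, Lemma \ref{swap} applies with $\Gamma=C$. Moreover $\|\nabla\Phi\|_F\le C/\sqrt n$, and $\nabla\Phi$ is $C/n$-Lipschitz in the Frobenius norm. Therefore
\[
\sum_e\E\|\nabla_e\Phi(H_s^e)\|_F^2\le2\,\E\|\nabla\Phi(H_s)\|_F^2+Cn^{-2}\sum_e\E\|Z_e\|_F^2\le C/n.
\]
Thus $|\E\Phi(H)-\E\Phi(A)|\le o(1)+C\rho_n$, uniformly in $F$. It follows that $\Tr|\E H^k-M_k|=o(n)$. As both matrices are bounded, $\|\E H^k-M_k\|_F^2=o(n)$. Together with Lemma \ref{det}(b), this shows that all but $o(n)$ columns of $\E H^k-\cT(\mu_k)$ have norm $o(1)$, uniformly.

\emph{The fluctuations.} By a union bound, it suffices to prove that for every $q\ge2$,
\begin{equation}\label{fluct}
\|(H^k)_{ij}-\E(H^k)_{ij}\|_{L^q}\le C_{k,q}K^{-1/2}.
\end{equation}
Let $U=(U_e)$ be i.i.d.\ uniform on $[0,1]$ and independent of $Z$. Put
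\[
Y=\Big(\Big(\sum_{e:U_e\le t}Z_e\Big)^k\Big)_{ij},\qquad Y'=\Big(\Big(\sum_{e:U_e>1-t}Z_e\Big)^k\Big)_{ij},\qquad\phi(t)=\E[Y\mid Z].
\]
Then $\phi$ is a polynomial in $t$ of degree at most $k$, and $\phi(1)=(H^k)_{ij}$. By Lagrange interpolation, it is enough to prove the bound \eqref{fluct} for $\phi(t)-\E\phi(t)$ at each fixed $t\in(0,1/2]$.

Write $B=\sum_{U_e\le t}Z_e$ and let $\mathbf e_j$ be the coordinate vectors. Adding or removing one $Z_e$ changes $Y$ by at most
\[
\sum_{l<k}|\langle B^l\mathbf e_i,Z_eB^{k-1-l}\mathbf e_j\rangle|+C_k(1+\|B\|+z)^kz\sum_{l<k}|Z_eB^l\mathbf e_j|.
\]
By \eqref{local}, the sum over $e$ of the squared changes is at most $C_k(z^2+Kz^4)(1+\|B\|+z)^{4k}$. This bounds $\Var(Y\mid Z)$ through the Efron--Stein inequality. Given $Z$, the variable $Y$ is a polynomial of degree at most $k$ in independent Bernoulli$(t)$ variables. For such polynomials, the $L^q$ norm is at most $C_{k,q,t}$ times the $L^2$ norm \cite[Chapter 10]{OD}. With \eqref{apriori} we get $\|Y-\phi(t)\|_{L^q}\le CK^{-1/2}$. The same holds for $Y'$, so $\|Y-Y'\|_{L^q}\le CK^{-1/2}$.

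Given $U$, let $\mathcal F$ and $\mathcal F'$ be generated by the two disjoint subfamilies. On $\mathcal F'$-measurable variables, the operator $\E[\,\cdot\mid\mathcal F]-\E$ has norm at most $\rho_n$ in $L^2$ and at most $2$ in $L^\infty$. By interpolation, its norm in $L^q$ is at most $1/2$ for large $n$. Put $\bar Y=Y-\E[Y\mid U]$ and define $\bar Y'$ likewise. Conditioning $\bar Y=(\bar Y-\bar Y')+\bar Y'$ on $U$ and $\mathcal F$ gives
\[
\|\bar Y\|_{L^q}\le2\|Y-Y'\|_{L^q}+\tfrac12\|\bar Y'\|_{L^q}.
\]
Since $\bar Y$ and $\bar Y'$ have the same law, $\|\bar Y\|_{L^q}\le CK^{-1/2}$. Finally, $\phi(t)-\E\phi(t)=\E[\bar Y\mid Z]$.
\end{proof}

\subsection{Restoring the large entries}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix $\vep>0$ and put $B=(W/\sqrt n)^{>\vep}$. If $c=0$, then $B=0$ with probability tending to one. If $c>0$, then Proposition \ref{clusters}, with $b_n=c^{1/4}\sqrt n$, describes $B$. In both cases the norm and the rank of $B$ are $O_\P(1)$.

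Put $Y=\overline W^{(0,v]}/\sqrt n+B$. Since $\P(|X|>x)\le Cx^{-4}$, the bound \eqref{middle} holds with $\sqrt n$ in place of $b_n$. Also $\|\E W^{(0,\vep\sqrt n]}\|=o(\sqrt n)$. Hence
\begin{equation}\label{approx}
\lim_{\vep\to0}\limsup_n\P(\|W/\sqrt n-Y\|>\delta)=0\qquad\text{for all }\delta>0.
\end{equation}

Now let the residue be random. Each index is deleted with probability $1/K$, independently of $Y$. So with probability tending to one, no nonzero row of $B$ is deleted. The deleted part of each of the top $j$ unit eigenvectors of $\pm Y$ has expected squared norm $1/K$. Since $\|Y\|=O_\P(1)$, interlacing and the min--max principle show that the deletion changes $\lambda_j(\pm Y)$ by $o_\P(1)$. The removed diagonal blocks have norm at most $z$. Thus, for fixed $j$,
\begin{equation}\label{deleted}
\lambda_j(\pm Y)=\lambda_j(\pm(H+B))+o_\P(1).
\end{equation}

Fix $\lambda>\lambda_*$, with $\lambda_*$ from Proposition \ref{edgeH}. Let $\mathcal I$ be the set of nonzero rows of $B$. Let $B_{\mathcal I}$ and $G_\pm$ be the restrictions of $B$ and $(\lambda\mp H)^{-1}$ to $\mathcal I$. When $\|H\|<\lambda$, Sylvester's law of inertia shows that
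\begin{equation}\label{BSch}
\#\{j:\lambda_j(\pm(H+B))>\lambda\}=\#\{j:\lambda_j(\pm G_\pm^{1/2}B_{\mathcal I}G_\pm^{1/2})>1\}.
\end{equation}
A set of $o(n)$ indices that depends only on the residue meets $\mathcal I$ with probability $o(1)$. So the Neumann series and Propositions \ref{edgeH} and \ref{entries} show that $G_\pm$ differs by $o_\P(1)$ from the restriction of $\cT(g_\lambda)$ to $\mathcal I$. The sign plays no role because $\mu_k=0$ for odd $k$.

With probability tending to one, the rows of each cluster lie in one cell, its columns lie in one cell, and all these cells are distinct. Define $\bC^\vep(\lambda)$ and $\zeta_j^\vep$ as in \eqref{zeta}, with $c^{1/4}P_iQ_i$ replaced by $(c^{1/4}P_iQ_i)^{>\vep}$. By Proposition \ref{clusters}, the ordered positive eigenvalues on the right of \eqref{BSch}, padded with zeros, converge in distribution to the singular values of $\bC^\vep(\lambda)$. This holds jointly for both signs and finitely many values of $\lambda$.

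Property \eqref{mono} also holds for $\bC^\vep$. So for $\lambda>\lambda_+$, the numbers $\sigma_j(\bC^\vep(\lambda))-1$ and $\zeta_j^\vep-\lambda$ have the same sign. Consequently
\[
\lambda_j(\pm(H+B))\vee\lambda_*\cid\zeta_j^\vep\vee\lambda_*,
\]
jointly in the sign and in $j\le k$. Since $\|G_x(\lambda)\|\le(\lambda-\lambda_+)^{-1}$, Lemma \ref{compact} and \eqref{mono} give $\zeta_j^\vep\cip\zeta_j$ as $\vep\to0$. Together with \eqref{approx}, \eqref{deleted} and Weyl's inequality, this proves (i).

In case (ii) we have $\lambda_*=\lambda_+$. By Propositions \ref{edgeH} and \ref{entries}, the moments of the empirical spectral distribution of $\pm H$ converge in probability to those of $\nu$. As $B$ has rank $O_\P(1)$, the empirical spectral distribution of $\pm(H+B)$ also converges to $\nu$. Hence $\lambda_j(\pm(H+B))\ge\lambda_+-o_\P(1)$ for each fixed $j$. The maximum with $\lambda_+$ can therefore be dropped, which proves (ii).
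\end{proof}

\end{document}
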